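\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}

\title{A short proof for clique factors in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<s<r$, let $r$ divide $n$, and let $G$ be an $n$-vertex graph with minimum degree at least $(1-\frac sr)n$. How many random edges must be added to $G$ to create a $K_r$-factor? The order of magnitude was found by Antoniuk, Kam\v cev and Reiher for $s\ge r/2$, and by the same authors with Tukara for $s<r/2$. We give one short proof of the upper bound for all $r$ and $s$.

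The proof uses no regularity lemma, no absorbing structure and no earlier tiling theorem. Its core is a switching argument, which shows that a uniformly random partition into suitable $r$-sets is spread.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{randomly perturbed graph} is the union $G\cup\Gnp$ of a given $n$-vertex graph $G$ and a binomial random graph on its vertex set. The model goes back to Bohman, Frieze and Martin~\cite{bfm}. We study when such a graph has a \emph{$K_r$-factor}, that is, a partition of the vertex set into cliques of order $r$, with probability tending to one (\emph{w.h.p.}).

Suppose that $r\mid n$ and $\delta(G)\ge\alpha n$. If $\alpha\ge 1-\frac1r$, then $G$ itself has a $K_r$-factor by the Hajnal--Szemer\'edi theorem~\cite{hs}, while the case $\alpha=0$ was solved by Johansson, Kahn and Vu~\cite{jkv}. For $1-\frac sr<\alpha<1-\frac{s-1}r$ with $2\le s\le r$, the required density has order $n^{-2/s}$. This is due to Balogh, Treglown and Wagner~\cite{btw} for $s=r$ and to Han, Morris and Treglown~\cite{hmt} in general. At the points $\alpha=1-\frac sr$ separating these intervals, the answer is
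\[
p_s=p_s(n)=\begin{cases} n^{-1}\log n&\text{if } s=2,\\ n^{-2s/((s-1)(s+2))}&\text{if } s\ge3.\end{cases}
\]

\begin{thm}[\cite{akr,akrt}]\label{t:main}
Given integers $1<s<r$, there is a constant $C$ with the following property. If $r\mid n$, the $n$-vertex graph $G$ satisfies $\delta(G)\ge(1-\frac sr)n$, and $p=Cp_s(n)$, then $G\cup\Gnp$ has a $K_r$-factor w.h.p.
\end{thm}

B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{bpss} proved this for $r=3$. Antoniuk, Kam\v cev and Reiher~\cite{akr} proved it for $s\ge r/2$, and showed that the order $p_s$ is optimal for every $s$. Antoniuk, Kam\v cev, Reiher and Tukara~\cite{akrt} settled the remaining range. Their argument combines the regularity lemma, a stability version of the Shokoufandeh--Zhao tiling theorem~\cite{sz}, absorbers, and embedding lemmas from~\cite{akr}.

The purpose of this paper is a simpler proof of Theorem~\ref{t:main}, which covers all $1<s<r$ at once and assumes nothing from~\cite{akr,akrt}. Beyond textbook facts, its only input is the theorem of Frankston, Kahn, Narayanan and Park~\cite{fknp} on spread measures, on which the earlier proof also depends.

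\subsection*{Proof ideas}
Call a vertex set \emph{light} if every block of the graph formed by its non-edges has at most $s$ vertices. By~\cite{fknp}, a well-spread random partition of $V(G)$ into light $r$-sets yields a $K_r$-factor at density $O(n^{-2/s}\log n)$. We show that the \emph{uniform} distribution on these partitions is well spread if $G$ is \emph{non-extremal}, that is, has no almost independent set of size $sn/r$.

The reason is an exchange property. Take any partition into $r$-sets and any class $T$. For a positive proportion of the choices of $L$ further classes, where $L$ is a constant, the $L+1$ classes can be rearranged into light sets so that the vertices of $T$ are separated. Double counting these exchanges gives both the existence of light partitions and their spread. To find an exchange, we only have to tile a blow-up of a graph of bounded order. This is a question of linear algebra, and the required stability statement follows by averaging $\lceil r/s\rceil$ greedily chosen cliques.

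A general graph $G$ splits into almost independent parts, a non-extremal part, and a few exceptional vertices. We remove a small number of cliques, which cover the exceptional vertices and correct the sizes of the parts at the same time. The parts are then tiled separately, and the tilings are merged by Hall's theorem.

Several ideas are borrowed. Splitting off almost independent sets, and balancing them with copies of $K_{r+1}$ from which a vertex is dropped, follow~\cite{akrt}. The configuration in Claim~\ref{c:lattice} is adapted from the absorbers of that paper, and Lemma~\ref{l:cliques} is a version of a lemma in~\cite{akr}. Sampling a bounded subgraph and tiling a rooted blow-up of it is the method of Lang~\cite{lang}, which builds on the space and divisibility conditions of Keevash and Mycroft~\cite{km}. We sample classes of a partition instead of vertices, and this is what removes the need for absorption and for an almost perfect tiling. Duality was applied to stability in Koml\'os's tiling theorem by Hladk\'y, Hu and Piguet~\cite{hhp}, and greedy choice along a dual weighting appears in~\cite{km}. The passage from spread on vertices to spread on edges comes from~\cite{psss,kmp}.

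\subsection*{Paper structure}
Section~\ref{s:prelim} collects the probabilistic tools. In Section~\ref{s:main} we derive Theorem~\ref{t:main} from the non-extremal case and a partitioning lemma. Section~\ref{s:template} solves the tiling problem for blow-ups, Section~\ref{s:nonext} treats the non-extremal case, and Section~\ref{s:partition} proves the partitioning lemma.

\section{Preliminaries}\label{s:prelim}

The integers $r>s\ge2$ are fixed and $n$ is large. We write $x\ll y$ if $x>0$ is sufficiently small in terms of $y$ and $r$. Note that $p_s\ge n^{-2/s}\log n$. Every vertex counts as one of its own \emph{non-neighbours}. For $n=rk$, the hypothesis of Theorem~\ref{t:main} thus says that each vertex has at most $sk$ non-neighbours.

\begin{definition}
A set $S\subseteq V(G)$ is \emph{light} if every block (maximal connected subgraph without a cutvertex) of the complement of $G[S]$ has at most $s$ vertices.
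\end{definition}

Sets of size at most $s$ are light, and adding edges to $G$ preserves lightness. A union of disjoint light sets that are completely joined to each other is light.

\begin{fact}\label{f:light}
Suppose that $G[S]$ has a spanning complete multipartite subgraph with classes of size at most $s$. Then $S$ is light. If $z\notin S$ is completely joined to each class of size exactly $s$, then $S\cup\{z\}$ is light as well.
\end{fact}

Indeed, each block of the complement lies within one class, or within the union of $\{z\}$ and a class of size less than $s$.

\subsection{Probabilistic bounds}
We use two standard inequalities. Let $F_1,F_2,\dots$ be finitely many sets of pairs, let $\mu=\sum_i\PP[F_i\subseteq\Gnp]$, and let $\bar\Delta$ be the sum of $\PP[F_i\cup F_j\subseteq\Gnp]$ over all ordered pairs $(i,j)$ with $F_i\cap F_j\neq\varnothing$, including $i=j$. By \emph{Janson's inequality}~\cite[Theorem~2.14]{jlr}, the probability that $\Gnp$ contains no $F_i$ is at most $\exp(-\mu^2/(2\bar\Delta))$. By \emph{McDiarmid's inequality}~\cite{mcd}, a function of $\ell$ independent variables which changes by at most $b$ when one variable is changed deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/(\ell b^2))$.

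For $s\ge3$, the next lemma is the only place where the full density $p_s$ is needed. Its proof is a union bound over maximal disjoint families, as in~\cite{spencer}.

\begin{lemma}\label{l:cliques}
There is $C=C(s)$ such that, if $H$ is an $n$-vertex graph with $e(H)\ge gn/2$ and $\Delta(H)\le n/(8s)$, and $p\ge Cp_s(n)$, then w.h.p.\ $H\cup\Gnp$ contains $g$ vertex-disjoint copies of $K_{s+1}$.
\end{lemma}

\begin{proof}
We may take $p=Cp_s$ and expose two independent random graphs of density $p/2$. If $g<\log n$, replace $g$ by $\lceil\log n\rceil$ and $H$ by the first random graph, which w.h.p.\ satisfies both hypotheses by Chernoff's bound. So assume $g\ge\log n$. Deleting edges, assume also $e(H)\le gn$. Put
\[
f=\binom{s+1}2-1=\frac{(s-1)(s+2)}2,\qquad \lambda=\frac C2,\qquad q=\lambda n^{-s/f}\le \frac p2 .
\]
It suffices to find the cliques in $H\cup G_{n,q}$. A \emph{candidate} is an $(s+1)$-set together with an edge of $H$ inside it. Its other $f$ pairs are \emph{required}, and it is \emph{present} if they all lie in $G_{n,q}$. There are at most $gn^s$ candidates, and each is present with probability $\lambda^fn^{-s}$.

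Fix a set $X$ of at most $(s+1)g$ vertices. As $g\le\Delta(H)\le n/(8s)$, it has size at most $n/4$ and meets at most $gn/4$ edges of $H$. The expected number of present candidates avoiding $X$ is therefore $\mu=\Omega(\lambda^fg)$. Here and below, implicit constants depend only on $s$. If two candidates share $i$ vertices and $j\ge1$ required pairs, then $j\le(i-1)f/s$. This is clear for $i=s+1$, and for $i\le s$ it follows from $j\le\binom i2$ and $f\ge s^2/2$. Hence $n^{s+1-i}q^{f-j}\le\lambda^{f-1}$, and so $\bar\Delta=O(\lambda^{f-1}\mu)$. By Janson's inequality, the probability that no candidate avoiding $X$ is present is at most $\ee^{-c\lambda g}$, where $c=c(s)>0$.

If the conclusion fails, then some $i<g$ vertex-disjoint candidates are present, while no candidate avoiding their vertices is. For a fixed family these two events are independent. So, for large $\lambda$, the failure probability is at most
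\[
\sum_{i<g}\frac{(\lambda^fg)^i}{i!}\,\ee^{-c\lambda g}\le\bigl(\lambda^f\ee^{1-c\lambda}\bigr)^g\le\ee^{-g}\le\frac1n.\qedhere
\]
\end{proof}

\subsection{Spread colourings}
We quote~\cite[Theorem~1.6]{fknp} in the form given in~\cite[Theorem~1.2]{psss}, with the pairs of an $n$-set as the ground set.

\begin{thm}\label{t:fknp}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be a random set of pairs such that $\PP[F\subseteq\Gamma]\le q^{|F|}$ for every set of pairs $F$. If $p\ge C_0q\log n$, then w.h.p.\ $\Gnp$ contains some possible value of $\Gamma$.
\end{thm}

A \emph{colouring} of an $n$-set $V$ is a map $\chi$ from a subset of $V$ to $[n]$. We write $|\chi|$ for the size of its domain, and $\phi\supseteq\chi$ if $\phi$ extends $\chi$. A random colouring $\phi$ is \emph{$\kappa$-spread} if
\[
\PP[\phi\supseteq\chi]\le(\kappa/n)^{|\chi|}\quad\text{for every colouring }\chi.
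\]
Since $n(n-1)\cdots(n-u+1)\ge(n/\ee)^u$ for $u\le n$, a uniformly random injection from a fixed subset of $V$ to $[n]$ is $\ee$-spread. For the same reason, a uniformly random map $V\to[n/a]$ with all classes of size $a$ is $\ee a$-spread.

\begin{lemma}\label{l:transfer}
Let $G$ be an $n$-vertex graph, let $\kappa\ge1$, and let $\phi$ be a $\kappa$-spread colouring of $V(G)$ whose classes are always light. If $p\ge C_0\kappa^2n^{-2/s}\log n$, then w.h.p.\ there is a possible value of $\phi$ all of whose classes are cliques in $G\cup\Gnp$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of monochromatic non-edges of $G$. Consider a set $F$ with $\PP[F\subseteq\Gamma]>0$ as a graph without isolated vertices, with $v$ vertices and $c$ components. The orders $b_1,b_2,\dots$ of its blocks are at most $s$, so
\[
|F|\le\sum_i\binom{b_i}2\le\frac s2\sum_i(b_i-1)=\frac s2(v-c).
\]
If $F\subseteq\Gamma$, then each component of $F$ is monochromatic. As $v\le2|F|$, we obtain
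\[
\PP[F\subseteq\Gamma]\le n^c(\kappa/n)^v\le\bigl(\kappa^2n^{-2/s}\bigr)^{|F|},
\]
and Theorem~\ref{t:fknp} applies.
\end{proof}

Taking a uniformly random colouring with classes of size $a$ gives the following.

\begin{cor}\label{c:small}
If $1\le a\le s$, $a\mid n$ and $p\ge C_0(\ee s)^2n^{-2/s}\log n$, then $\Gnp$ has a $K_a$-factor w.h.p.
\end{cor}

\subsection{Supersaturation}
We need the counting form of a theorem of Erd\H os~\cite{erdos}. A \emph{transversal} of an array $(x_{a,j})\in X^{\ell\times N}$ is a sequence $(x_{1,j_1},\dots,x_{\ell,j_\ell})$ with one entry from each row.

\begin{lemma}\label{l:box}
If $\mathcal F\subseteq X^\ell$ and $|\mathcal F|\ge\sigma|X|^\ell$, then at least $\sigma^{N^\ell}|X|^{\ell N}$ arrays in $X^{\ell\times N}$ have all their transversals in $\mathcal F$.
\end{lemma}

\begin{proof}
Replace one coordinate by $N$ independent copies, and require membership in the family for each copy. By Jensen's inequality, the density of the new family is at least the $N$th power of the old density. Do this for each of the $\ell$ original coordinates in turn.
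\end{proof}

\section{Proof of the main theorem}\label{s:main}

We deduce Theorem~\ref{t:main} from two statements. The first covers the non-extremal case and is proved in Sections~\ref{s:template} and~\ref{s:nonext}.

\begin{thm}\label{t:nonext}
For $r>s\ge2$ and $0<\gamma\le1$, put $\delta=\gamma/(8r^3)$ and let $C$ be large in terms of $r$ and $\gamma$. Let $G$ be a graph on $n=rk$ vertices and let $D\le(s+\delta)k$ be an integer. Suppose that every vertex has at most $D$ non-neighbours, and that any $D$ vertices span at least $\gamma k^2$ edges. If $p\ge Cn^{-2/s}\log n$, then $G\cup\Gnp$ has a $K_r$-factor w.h.p.
\end{thm}

For the second statement, proved in Section~\ref{s:partition}, fix constants
\[
\gamma_0\ll\beta_0\ll\gamma_1\ll\beta_1\ll\dots\ll\beta_{r-1}\ll\gamma_r\ll1.
\]

\begin{lemma}\label{l:partition}
Let $G$ be a graph on $rk$ vertices, each with at most $sk$ non-neighbours. There are an integer $0\le h\le r/s$ and a partition $V(G)=A_0\cup A_1\cup\dots\cup A_h\cup Z$, with $A_0$ and $Z$ possibly empty, such that the following hold for
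\[
\eps=\gamma_h,\quad\beta=\beta_h,\quad\gamma=\gamma_{h+1}^2/2,\quad r_0=r-hs,\quad r_1=\dots=r_h=s.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{p:size} The integers $g_i=|A_i|-r_ik$ satisfy $|g_i|\le\eps k$ and $g_0\le0$.
\item\label{p:deg} Each vertex of $A_i$ has at most $3\beta k$ non-neighbours outside $A_i$. If $i\ge1$, it also has at most $3\beta k$ neighbours in $A_i$.
\item\label{p:Z} Each vertex of $Z$ has at least $\beta k$ neighbours in each of $A_1,\dots,A_h$.
\item\label{p:cross} At most $\eps k^2$ non-edges run between two of the sets $A_0,\dots,A_h$.
\item\label{p:dense} Every subset of $A_0$ of size at least $(s-\eps)k$ spans at least $\gamma k^2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $n=rk$ and apply Lemma~\ref{l:partition}, noting that $\eps\ll\beta\ll\gamma$. Take $C$ large in terms of all the constants above. We regard $\Gnp$ as containing three independent random graphs $G_1,G_2,G_3$ of density $p/3$.

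\smallskip
\noindent\textbf{Step 1. Collecting the surplus.}
If $g_i>0$, then $i\ge1$ and $\delta(G[A_i])\ge|A_i|-sk=g_i$. By~\ref{p:deg} and Lemma~\ref{l:cliques}, w.h.p.\ there are $g_i$ disjoint copies of $K_{s+1}$ in $(G\cup G_1)[A_i]$. Fix such copies for each $i$ with $g_i>0$, and call their vertex sets \emph{large seeds}. The singletons $\{z\}$ with $z\in Z$ are \emph{small seeds}. Since $|Z|+\sum_ig_i=0$, the number of seeds is
\begin{equation}\label{e:g}
g=|Z|+\sum_{g_i>0}g_i=\sum_{g_i<0}|g_i|\le r\eps k.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Extending the seeds and balancing the parts.}
Let $Q$ be a seed. Consider a set $S$ consisting of $r_i$ vertices from each part $A_i$ disjoint from $Q$, so that $|Q\cup S|=r+1$. If $Q$ is small, call $S$ an \emph{extension} of $Q$ when $Q\cup S$ is light in $G$. If $Q$ is large, call $S$ an extension when $S$ is light and completely joined to $Q$ in $G$.

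\begin{claim}\label{c:extend}
Let $Q$ be a seed and $b=r+1-|Q|$. For every set $Y$ of at most $2r^2\eps k$ vertices, $Q$ has at least $\beta^{r+1}k^b$ extensions disjoint from $Y$.
\end{claim}

\begin{proof}
Fix $z\in Q$ and note that $z\notin A_0$. We first find $\sigma k^{r_0}$ sets $S_0\subseteq A_0$ of size $r_0$ such that $S_0$ and $S_0\cup\{z\}$ are light, where $\sigma=\sigma(r,\gamma)>0$. For $r_0=0$ take $S_0=\varnothing$. Otherwise write $r_0=ms+t$ with $m\ge0$ and $1\le t\le s$.

By~\ref{p:size}, any $m$ or fewer vertices have at least $(t-\eps)k\ge k/2$ common neighbours in $A_0$. So there are at least $(k/2)^m$ ordered copies of $K_m$ in $N(z)\cap A_0$. If $t<s$, each extends to a $K_{m+1}$ in $A_0$ in at least $k/2$ ways. If $t=s$, each extends to a $K_{m+2}$ in $A_0$ in at least $\gamma k^2$ ways, by~\ref{p:dense}. Apply Lemma~\ref{l:box} with $N=s$ to these ordered cliques, discard the $O(1/k)$ proportion of arrays with a repeated entry, and shorten the rows after the $m$th. This gives $\sigma k^{r_0}$ sets $S_0$ spanned by complete multipartite graphs with class sizes
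\[
s,\dots,s,t\quad\text{if }t<s,\qquad\qquad s,\dots,s,s-1,1\quad\text{if }t=s,
\]
whose $m$ classes of size $s$ lie in $N(z)$. By Fact~\ref{f:light}, these sets are as required.

If $Q$ is large, discard the sets $S_0$ that are not completely joined to $Q$. By~\ref{p:deg}, there are at most $3(s+1)\beta k\,n^{r_0-1}\le\sigma k^{r_0}/2$ of them. Next, in each part $A_i$ with $i\ge1$ that is disjoint from $Q$, choose a set $S_i$ of $s$ common neighbours of $Q$. There are at least $\beta k$ common neighbours by~\ref{p:size}--\ref{p:Z}. Taking the union of $S_0$ and the sets $S_i$, we obtain at least
\[
\tfrac12\sigma(\beta/s)^rk^b\ge2\beta^{r+1}k^b
\]
sets $S$. By~\ref{p:cross}, at most $|Y|n^{b-1}+\eps k^2n^{b-2}\le\beta^{r+1}k^b$ of them meet $Y$ or contain a non-edge between two parts. All the others are extensions.
\end{proof}

We now define a random colouring $\phi$. Give the seeds distinct colours from $[n]$ uniformly at random. Going through the seeds in a fixed order, choose for each a uniformly random extension avoiding all seeds and all earlier extensions. At most $(r+1)g\le2r^2\eps k$ vertices have to be avoided, so Claim~\ref{c:extend} applies. Let $\phi$ give each extension, and each vertex of $Z$, the colour of its seed. The vertices of large seeds are not in the domain of $\phi$. All classes of $\phi$ are light.

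Put $\kappa=r^r\beta^{-r-1}$. Any $a$ vertices of $Z$ receive prescribed colours with probability at most $(\ee/n)^a\le(\kappa/n)^a$. Once the colours of the seeds are fixed, prescribing the colour of any other vertex prescribes the extension in which it lies. Given all earlier choices, an extension contains $j\ge1$ specified vertices with probability at most $n^{b-j}/(\beta^{r+1}k^b)\le(\kappa/n)^j$. Multiplying these bounds shows that $\phi$ is $\kappa$-spread. By Lemma~\ref{l:transfer}, w.h.p.\ the seeds have extensions with which they form $g$ disjoint copies of $K_{r+1}$ in $G\cup G_1\cup G_2$.

If $g_i<0$, then $r_i\ge1$, so each of these cliques meets $A_i$. By~\eqref{e:g}, we can drop one vertex from every clique so that exactly $|g_i|$ vertices are dropped from each such $A_i$. The resulting copies of $K_r$ cover $Z$ and exactly $r_ig+g_i$ vertices of $A_i$, for every $i$. The uncovered set $A_i'\subseteq A_i$ thus has size $r_ik'$, where $k'=k-g$.

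\smallskip
\noindent\textbf{Step 3. Tiling the parts and merging the tilings.}
W.h.p.\ $(G\cup G_3)[A_i']$ has a $K_{r_i}$-factor whenever $r_i\ge1$. For $r_i\le s$, this is Corollary~\ref{c:small}. If $r_0>s$, apply Theorem~\ref{t:nonext} to $G[A_0']$ with $r_0$ and $k'$ in place of $r$ and $k$, and with $D=sk$. Its hypotheses follow from~\ref{p:dense}, \eqref{e:g} and $\eps\ll\gamma$.

Each of these factors has $k'$ cliques, and we merge them one at a time. Given the $k'$ cliques built so far and the $k'$ cliques in the next part, call two cliques from different families compatible if they are completely joined in $G$. By~\ref{p:deg}, each clique is incompatible with at most $3r\beta k\le k'/2$ cliques of the other family. Hall's theorem gives a perfect matching of compatible pairs, and we unite the matched cliques. In the end we have $k'$ copies of $K_r$, which complete those from Step~2 to a $K_r$-factor.
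\end{proof}

\section{The main extremal ingredient}\label{s:template}

Write $r=ms+t$ with $m\ge1$ and $1\le t\le s$. Let $0<\eta\le1/r$ and $\ell\in\mathbb N$.

\begin{definition}
An \emph{$(\eta,\ell)$-template} is a graph $J$ on the union of disjoint sets $W$ and $T$, with $|W|=r\ell$ and $|T|=r$, such that
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} every vertex of $J$ has at most $(s+\eta/r)\ell$ non-neighbours in $W$, and
\item\label{T2} every independent subset of $W$ has size at most $(s-r\eta)\ell$.
\end{enumerate}
Its \emph{blow-up} $J(N)$ has $N$ \emph{clones} of each vertex of $W$, while each vertex of $T$ is its own only clone. Two clones are adjacent if their originals are.
\end{definition}

\begin{lemma}\label{l:template}
There is $N=N(r,s,\eta,\ell)$ such that, for every $(\eta,\ell)$-template $J$, the vertices of $J(N)$ can be partitioned into light $r$-sets, each containing at most one vertex of $T$.
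\end{lemma}

\begin{proof}
Fix $J$, and put $d=\lfloor(s+\eta/r)\ell\rfloor$ and $\alpha=\lfloor(s-r\eta)\ell\rfloor\le d$. Since $m,s<r$, we have
\begin{equation}\label{e:d}
jd<(js+\eta)\ell\quad\text{and}\quad jd+\alpha<\bigl((j+1)s-s\eta\bigr)\ell\qquad\text{for }0\le j\le m.
\end{equation}
For any ordering of $W$, properties \ref{T1} and \ref{T2} give the following. The initial segments in question exist by~\eqref{e:d}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} If $j\le m$, any $j$ vertices of $J$ have a common neighbour among the first $jd+1$ vertices of $W$.
\item\label{b} If $(j+1)s\le r$, any $j$ vertices of $J$ have two adjacent common neighbours among the first $jd+\alpha+1$ vertices of $W$.
\end{enumerate}

We describe a set of clones of vertices of $W$ by its vector of multiplicities in $\mathbb Z^W$. The vectors of light $r$-sets, in arbitrarily large blow-ups, are called \emph{patterns}. There are finitely many of them. We study first their integer combinations and then their convex combinations.

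\begin{claim}\label{c:lattice}
For all $u,u'\in V(J)$ there is a vector $\by\in\mathbb Z_{\ge0}^W$ with sum $r-1$ such that adding a further clone of either $u$ or $u'$ to a set with vector $\by$ gives a light set.
\end{claim}

\begin{proof}
By~\ref{a}, there is a clique $v_1,\dots,v_m$ in $W$ such that $v_1,\dots,v_{m-1}$ are adjacent to both $u$ and $u'$. Give these $m-1$ vertices multiplicity $s$, and give $v_m$ multiplicity $s-1$. If $t<s$, use~\ref{a} to extend the clique by one vertex, with multiplicity $t$. If $t=s$, use~\ref{b} to extend it by two vertices, with multiplicities $s-1$ and $1$. Now apply Fact~\ref{f:light}.
\end{proof}

In particular, patterns exist, and the difference of any two standard basis vectors of $\mathbb Z^W$ is a difference of two patterns. Hence every vector in $\mathbb Z^W$ whose sum is divisible by $r$ is an integer combination of patterns. Let $\one\in\mathbb Z^W$ be the all-ones vector.

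\begin{claim}\label{c:dual}
For every non-constant $w\in\mathbb R^W$, some pattern $\bx$ satisfies $w\cdot\bx<w\cdot\one/\ell$.
\end{claim}

\begin{proof}
Identify $W$ with $[r\ell]$ so that $w(1)\le\dots\le w(r\ell)$. For each $i\in\{0,\dots,m\}$ we build a clique $v_1,\dots,v_{m+1}$ in $W$. Using~\ref{a}, choose each $v_j$ adjacent to its predecessors with $v_j\le(j-1)d+1$. There is one exception when $i\ge1$: the vertices $v_i$ and $v_{i+1}$ are chosen together, using~\ref{b}, so that
\[
v_i,v_{i+1}\le(i-1)d+\alpha+1\le id+1.
\]
By Fact~\ref{f:light}, the multiplicities $s,\dots,s,t$ on this clique form a pattern $\bx_i$. Put
\[
\bar\bx=(1-m\eta)\bx_0+\eta(\bx_1+\dots+\bx_m).
\]
Writing $\bx[u]$ for the sum of the first $u$ entries of a vector $\bx$, we show that
\begin{equation}\label{e:dom}
\bar\bx[u]>u/\ell\qquad\text{for }1\le u<r\ell.
\end{equation}
If $u>md$, then $\bar\bx[u]=r$ and we are done. Otherwise $(j-1)d<u\le jd$ for some $j\in[m]$. For $i\ne j$, the first $j$ vertices of the $i$th clique are at most $(j-1)d+1$, so $\bx_i[u]\ge js$. For $i=j$ there are two cases, and in both the last inequality comes from~\eqref{e:d}.
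\begin{itemize}
\item If $u\le(j-1)d+\alpha$, then $\bx_j[u]\ge(j-1)s$, so $\bar\bx[u]\ge js-s\eta>u/\ell$.
\item If $u>(j-1)d+\alpha$, then $\bx_j[u]\ge js+1$, so $\bar\bx[u]\ge js+\eta>u/\ell$.
\end{itemize}
This proves~\eqref{e:dom}. Both $\bar\bx$ and $\one/\ell$ have sum $r$, so summation by parts gives
\[
w\cdot(\bar\bx-\one/\ell)=-\sum_{u=1}^{r\ell-1}\bigl(w(u+1)-w(u)\bigr)\bigl(\bar\bx[u]-u/\ell\bigr)<0.
\]
As $\bar\bx$ is a convex combination of the $\bx_i$, one of them is as required.
\end{proof}

By Claim~\ref{c:dual} and the separating hyperplane theorem, $\one/\ell$ is an interior point of the convex hull of the patterns, within the hyperplane of vectors with sum $r$. It is therefore a combination of all patterns with strictly positive coefficients. These solve a rational linear system, so they can be taken rational. Clearing denominators, we get $N_0\one=\sum_\bx b_\bx\bx$, where $N_0$ and all $b_\bx$ are positive integers.

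For $u\in T$, let $\by_u$ be given by Claim~\ref{c:lattice} with $u'=u$. The vector $\sum_{u\in T}\by_u$ has sum $r(r-1)$, so it equals $\sum_\bx a_\bx\bx$ for some integers $a_\bx$. Thus
\[
qN_0\one=\sum_{u\in T}\by_u+\sum_\bx(qb_\bx-a_\bx)\bx,
\]
and for every large integer $q$ all coefficients are non-negative. Split the clones of $W$ in $J(qN_0)$ according to this identity, and add each $u\in T$ to the set with vector $\by_u$. This is a partition of the required kind. Finally, there are only finitely many $(\eta,\ell)$-templates on $W\cup T$, so a large common multiple $N$ of their numbers $N_0$ works for all of them.
\end{proof}

\section{The non-extremal case}\label{s:nonext}

In this section $G$, $k$, $D$, $\gamma$ and $\delta$ are as in Theorem~\ref{t:nonext}.

\subsection{The exchange lemma}
The classes of the partition in the next lemma are not assumed to be light.

\begin{lemma}\label{l:exchange}
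There are $L\ge r$ and $\rho>0$, depending only on $r$, $s$ and $\gamma$, such that the following holds for large $k$. Let $P_1,\dots,P_k$ be a partition of $V(G)$ into $r$-sets, and let $c\in[k]$. Then, for at least $\rho k^L$ sets $I\subseteq[k]\setminus\{c\}$ of size $L$, the set $P_c\cup\bigcup_{i\in I}P_i$ has a partition into light $r$-sets, each containing at most one vertex of $P_c$.
\end{lemma}

\begin{proof}
Put $\eta=\gamma/(4r^2)$, so that $\eta/r=2\delta$, and let $\ell\ge r$ be large in terms of $r$ and $\gamma$. Write $P_i=\{P_i(1),\dots,P_i(r)\}$. Let $T=P_c$ and $W=[\ell]\times[r]$, and call the sets $\{a\}\times[r]$ the \emph{rows} of $W$. Choose $i_1,\dots,i_\ell\in[k]$ independently and uniformly at random. Define $\pi\colon W\cup T\to V(G)$ by $\pi(a,b)=P_{i_a}(b)$ on $W$ and by $\pi(v)=v$ on $T$. Let $J$ be the graph on $W\cup T$ in which $x$ and $y$ are adjacent if $\pi(x)\pi(y)\in E(G)$ and they do not lie in a common row.

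We show that $J$ is an $(\eta,\ell)$-template with probability at least $1/2$. For each $v\in V(G)$, fix a set $B_v$ of exactly $D$ vertices containing all non-neighbours of $v$. For $x\in W\cup T$, let $M_x$ consist of the row of $x$, if $x\in W$, and of all $y\in W$ with $\pi(y)\in B_{\pi(x)}$. Then $M_x$ contains all non-neighbours of $x$ in $W$.

Fix $x$. If $x=(a,b)\in W$, condition on $i_a$, so that $\pi(x)$ is determined. In expectation, each row not containing $x$ contributes $D/k$ vertices to $M_x$, and each pair of such rows contributes $2e_G(B_{\pi(x)})/k^2\ge2\gamma$ edges. Hence
\[
\EE|M_x|\le r+(s+\delta)\ell\qquad\text{and}\qquad\EE\,e_J(M_x)\ge\gamma(\ell-1)(\ell-2).
\]
Changing one of the free indices changes these two variables by at most $r$ and $r^2\ell$, respectively. By McDiarmid's inequality and a union bound, with probability at least $1-(r\ell+r)\ee^{-\Omega(\ell)}\ge1/2$, every $x\in W\cup T$ satisfies
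\[
|M_x|\le(s+\eta/r)\ell\qquad\text{and}\qquad e_J(M_x)\ge\gamma\ell^2/2.
\]
The first bound gives~\ref{T1}. For~\ref{T2}, let $U\subseteq W$ be independent and take $x\in U$. Then $U\subseteq M_x$, and every edge in $M_x$ meets $M_x\setminus U$. Thus $|M_x\setminus U|\ge\gamma\ell/(2r)=2r\eta\ell$, and $|U|\le(s-r\eta)\ell$ follows.

By the pigeonhole principle, a single template $J$ arises from at least $\sigma k^\ell$ sequences $(i_1,\dots,i_\ell)$, where $\sigma=2^{-(r\ell+r)^2}$. Take $N$ from Lemma~\ref{l:template} and put $L=\ell N$. Lemma~\ref{l:box} yields $\sigma^{N^\ell}k^L$ arrays $(i_{a,j})\in[k]^{\ell\times N}$ all of whose transversals give rise to $J$. Only $O(k^{L-1})$ arrays have a repeated entry or an entry equal to $c$. For any other of these arrays, let $I$ be its set of entries. Then $G[P_c\cup\bigcup_{i\in I}P_i]$ contains a spanning copy of $J(N)$, in which the clones of $(a,b)$ are the vertices $P_{i_{a,j}}(b)$ with $j\in[N]$. Indeed, $J$ has no edges within a row, and any two entries from different rows of the array lie on a common transversal. Lemma~\ref{l:template} now provides the partition. Each set $I$ comes from at most $L!$ arrays, so we may take $\rho=\sigma^{N^\ell}/(2\cdot L!)$.
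\end{proof}

\subsection{From exchanges to a clique factor}

\begin{proof}[Proof of Theorem~\ref{t:nonext}]
For $0\le c\le k$, let $\Phi_c$ be the set of maps $\phi\colon V(G)\to[k]$ whose classes all have size $r$ and whose first $c$ classes are light. By Lemma~\ref{l:transfer}, it suffices to show that $\Phi_k$ is non-empty and that a uniformly random element of it is $\kappa$-spread, for some $\kappa=\kappa(r,s,\gamma)$.

Let $\phi\in\Phi_0$ and $c\in[k]$. For each of the at least $\rho k^L$ sets $I$ given by Lemma~\ref{l:exchange}, fix a new partition of $\phi^{-1}(I\cup\{c\})$ as in that lemma. Colour its $L+1$ classes bijectively with $I\cup\{c\}$, giving colour $c$ to a class disjoint from $\phi^{-1}(c)$. Such a class exists because $L\ge r$. Keep all other colours. We say that the resulting $\psi\in\Phi_0$ is obtained by \emph{switching at $c$ along $I$}. It has the following properties.
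\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} The classes of $\psi$ with colours in $I\cup\{c\}$ are light, and the others are unchanged.
\item\label{S2} Under $\psi$, the vertices of $\phi^{-1}(c)$ have distinct colours, all in $I$.
\item\label{S3} Given $\psi$, $c$ and $I$, there are at most $M=(L+1)^{r(L+1)}$ possibilities for $\phi$.
\end{enumerate}

We count switchings twice. First, by~\ref{S1}, switching at $c$ takes $\Phi_{c-1}$ into $\Phi_c$. Together with~\ref{S3}, this gives $\rho k^L|\Phi_{c-1}|\le Mk^L|\Phi_c|$, and so
\begin{equation}\label{e:count}
|\Phi_k|\ge(\rho/M)^k|\Phi_0|>0.
\end{equation}
For a colouring $\chi$, let $\Phi(\chi)=\{\phi\in\Phi_k:\phi\supseteq\chi\}$. A uniformly random element of $\Phi_0$ is $\ee r$-spread. So if $|\chi|\ge\rho k/2$, then~\eqref{e:count} implies
\[
\frac{|\Phi(\chi)|}{|\Phi_k|}\le\Bigl(\frac M\rho\Bigr)^k\Bigl(\frac\ee k\Bigr)^{|\chi|}\le\Bigl(\frac{\ee(M/\rho)^{2/\rho}}k\Bigr)^{|\chi|}.
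\]

Second, suppose that $0<|\chi|<\rho k/2$ and $\Phi(\chi)\neq\varnothing$. Let $c$ be a colour that $\chi$ uses on $a\ge1$ vertices, and obtain $\chi'$ by uncolouring them. For each $\phi\in\Phi(\chi)$, at least $\rho k^L-|\chi|k^{L-1}\ge\rho k^L/2$ of the available sets $I$ avoid all colours used by $\chi$. Switching at $c$ along such a set gives some $\psi\in\Phi(\chi')$. By~\ref{S2}, the colours of the $a$ vertices under $\psi$ are $a$ distinct elements of $I$, so $\psi$ leaves at most $k^{L-a}$ possibilities for $I$. By~\ref{S3},
\[
\tfrac12\rho k^L|\Phi(\chi)|\le Mk^{L-a}|\Phi(\chi')|,\qquad\text{whence}\qquad|\Phi(\chi)|\le\Bigl(\frac{2M}{\rho k}\Bigr)^a|\Phi(\chi')|.
\]
Removing the colours of $\chi$ one by one, we get $|\Phi(\chi)|/|\Phi_k|\le(2M/(\rho k))^{|\chi|}$. As $k=n/r$, the two cases together give the required spread.
\end{proof}

\section{The partitioning lemma}\label{s:partition}

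\begin{proof}[Proof of Lemma~\ref{l:partition}]
Choose the largest $h$ with $0\le h\le r/s$ for which there are disjoint sets $X_1,\dots,X_h$ of size $sk$, each spanning at most $\gamma_h^2k^2$ edges. Let $X_0$ consist of the other $r_0k$ vertices. By maximality, any $sk$ vertices of $X_0$ span more than $\gamma_{h+1}^2k^2=2\gamma k^2$ edges. If $X_0$ has a subset of size at least $(s-\eps)k$, then $r_0\ge s$, and adding at most $\eps k$ vertices of $X_0$ brings its size to at least $sk$. The subset therefore spans at least $2\gamma k^2-s\eps k^2\ge\gamma k^2$ edges. So~\ref{p:dense} holds for any $A_0\subseteq X_0$.

For $i\ge1$ and any vertex $v$, the degree condition and $|X_i|=sk$ show that
\begin{equation}\label{e:out}
v\text{ has at most }|N(v)\cap X_i|\text{ non-neighbours outside }X_i.
\end{equation}
Summing over $v\in X_i$ and $i\in[h]$, we see that at most $2h\eps^2k^2\le r\eps^2k^2$ non-edges run between two of the sets $X_0,\dots,X_h$. Define
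\begin{align*}
A_i&=\{v\in V(G):|N(v)\cap X_i|\le2\beta k\}\qquad\text{for }i\in[h],\\
A_0&=\{v\in X_0:v\text{ has at most }2\beta k\text{ non-neighbours outside }X_0\},
\end{align*}
and let $Z$ be the set of remaining vertices. For every $i\ge0$, a vertex of $A_i$ has at most $2\beta k$ non-neighbours outside $X_i$, by~\eqref{e:out} or by definition. It thus has more than $2\beta k$ neighbours in $X_j$ for each $j\in[h]\setminus\{i\}$. Hence the sets $A_i$ are disjoint.

Let $E=\bigcup_{i=0}^h(X_i\setminus A_i)$. Counting edges inside $X_1,\dots,X_h$ and non-edges leaving $X_0$ gives
\[
|E|\le\frac{2h\eps^2k^2+r\eps^2k^2}{2\beta k}\le\frac{\eps k}{2s}.
\]
As the $A_i$ are disjoint, $A_i$ and $X_i$ differ only in vertices of $E$. Together with $A_0\subseteq X_0$ and $|E|\le\beta k$, this proves \ref{p:size}, \ref{p:deg} and~\ref{p:Z}. Finally, a non-edge between two of the $A_i$ either meets $E$ or runs between two of the $X_i$. There are at most $sk|E|+r\eps^2k^2\le\eps k^2$ such non-edges, which proves~\ref{p:cross}.
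\end{proof}

\end{document}
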